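\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Slopes of the proposed Property 2R counterexamples]{The slopes of the proposed Property 2R counterexamples, read from a relator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gompf, Scharlemann and Thompson assigned a rational slope to each $2$-component link that contains the square knot and surgers to $\#_2(S^1\times S^2)$. They asked for the slopes of their proposed counterexamples $L_n$ to Generalized Property R. Scharlemann found the answer, $\frac{n}{2n+1}$, by following $L_n$ through a long sequence of pictures.

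We give a short proof that uses no link diagram. The meridian of the square knot determines a cyclic word in $\Z_2*\Z_3$. The length of this word is the denominator of the slope, and its number of sign changes determines the numerator. For $L_n$ the word is the relator $x^{n+1}y^{-n}$.
\end{abstract}

\maketitle

The subject starts with a theorem of Gabai \cite{Ga}:

\begin{thm}[Property R]
The unknot is the only knot in $S^3$ on which $0$-framed surgery produces $S^1\times S^2$.
\end{thm}

The Generalized Property R Conjecture \cite[Problem 1.82]{Ki} predicts that a $k$-component link which surgers to $\#_k(S^1\times S^2)$ can be handle-slid to the unlink. Gompf, Scharlemann and Thompson \cite{GST} studied the $2$-component links $Q\cup V$ of this kind in which $Q$ is the square knot. They showed that, up to slides over $Q$, the knot $V$ belongs to a list of curves on the fiber of $Q$, indexed by the fractions with odd denominator. They also constructed likely counterexamples $L_n=Q\cup V_n$, $n\geq 0$, and asked where in the list these occur \cite[Question One]{GST}. Scharlemann \cite[Theorem 4.1]{Sch} showed that $V_n$ has slope $\frac{n}{2n+1}$. Our purpose is to prove his theorem more simply.

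\bigskip

The link $L_n$ is the link $L_{n,1}$ of \cite[Section 7]{GST}, where it is constructed from a handlebody of Gompf \cite[Figure 1]{Go}. We need only these features of the construction:
\begin{itemize}
\item Gompf's $4$-manifold $H_n$ has one $0$-handle, two $1$-handles and two $2$-handles, and $\bdd H_n=S^3$. By definition, $L_n$ consists of the belt circles of the $2$-handles, with the dual framings, which are zero. So surgery on $L_n$ gives $\#_2(S^1\times S^2)$.
\item In the generators $x,y$ given by the $1$-handles, the first $2$-handle gives the relation $xyx=yxy$ and the second gives $x^{n+1}=y^n$.
\item The belt circle of the first $2$-handle is $V_n$, and that of the second is the square knot $Q$.
\end{itemize}

Scharlemann's proof blows down a surgery diagram of $L_n$, moves $V_n$ close to the Seifert surface, transfers it to a model of the fibration, and pushes it repeatedly through the monodromy. The final position is drawn in three cases, according to $n$ modulo $3$. We instead compute an invariant that slides over $Q$ do not change. The classification of \cite{GST}, in terms of which the theorem is stated, already guarantees that $V_n$ has some slope, and the invariant says which. Unlike Scharlemann's argument, ours does not exhibit the slides.

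Several ingredients have appeared before. The hexagonal model and the slope convention are those of \cite{Sch}. Section 7 of that paper recovers the two relations from the geometry, and we travel in the opposite direction. Meier and Zupan \cite{MZ1,MZ2} developed the Seifert fibered picture and found how the symmetries of $Q$ act on slopes. Meier and Miller \cite{MM} use the quotient orbifold to study the groups of the associated slice disks. Reading a sequence of signs from a straight line in the plane is familiar from $2$-bridge links; see Lee and Sakuma \cite{LS}. Distinguishing knotted objects with the trefoil group by their meridians goes back to Suciu \cite{Su}.

\bigskip

The plan is as follows. Section \ref{sect:model} sets up the classification in coordinates. Section \ref{sect:type} defines the invariant, and Section \ref{sect:word} computes it for every slope. Section \ref{sect:slope} computes it for $L_n$ and compares the answers.

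\section{The fibered manifold $M$ and its slopes}\label{sect:model}

Let $M$ be the result of $0$-framed surgery on $Q$. We use the standard description of $M$ as a doubled trefoil exterior (see \cite[Section 10.I]{Ro} and \cite[Section 6]{GST}). Give the annulus $\R/6\Z\times[0,1]$ coordinates $(u,v)$. Regard each boundary circle as a hexagon and identify its opposite sides:
$$(k+s,j)\sim(k+4-s,j),\qquad k\in\Z,\quad s\in[0,1],\quad j\in\{0,1\}.$$
The result is a closed genus two surface $F$. The monodromy is the order six rotation $h(u,v)=(u+1,v)$, and
$$M=(F\times\R)/\big((z,t+1)\sim(h(z),t)\big).$$
The $t$-direction makes $M$ a Seifert fibered space over the orbifold $\Orb=F/h$.

The torus $T=\{v=\frac12\}$ cuts $M$ into two trefoil exteriors, mirror images of each other. The closed curve
$$\mu=\{(s,\tfrac12,-s)\;|\;0\leq s\leq 1\}\subset T$$
crosses both the longitude $T\cap\{t=0\}$ and a Seifert fiber once, so it is the meridian of each trefoil. Deleting a neighborhood of $\mu$ leaves the two exteriors glued along a meridional annulus, and this is the exterior of $Q$. Thus $\mu$ is the core of the surgery solid torus, and its push-off along $T$ is a meridian of $Q$. A slide of a knot over $Q$ is an isotopy in $M$ that crosses $\mu$. Conversely, every isotopy in $M$ is realized by such slides and isotopies in $S^3-Q$.

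The quotients $P=F/h^2$ and $\Orb$ are spheres. Each is also a quotient of the $(u,v)$-plane:
\begin{align*}
P&=\R^2/\{z\mapsto\pm z+(2i,2j)\;|\;i,j\in\Z\},\\
\Orb&=\R^2/\{z\mapsto\pm z+(i,2j)\;|\;i,j\in\Z\}.
\end{align*}
The $3$-fold cover $F\to P$ is branched over the four images of $\Z^2$. The orbifold structure on $\Orb$ is the one coming from $F$. It has two cone points of order $3$, the images of $(0,0)$ and $(0,1)$, which come from the vertices of the hexagons. It has two of order $2$, the images of $(\frac12,0)$ and $(\frac12,1)$, which come from the midpoints of the sides.

For coprime $p,q$, a line in direction $(p,q)$ that misses $\Z^2$ projects to a simple closed curve in $P$, said to have {\em slope} $\frac pq$. Up to isotopy these are all the essential curves in the complement of the branch points. The curve separating the two trefoil summands has slope $\frac10$. A curve separates the two branch points of one summand exactly when $q$ is odd. The classification can now be stated.

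\begin{thm}[{\cite[Section 6, Corollaries 6.2, 6.4]{GST}}]\label{thm:GST}
A curve of slope $\frac pq$ in $P$ lifts homeomorphically to $F$ if and only if $q$ is odd. If $0$-framed surgery on $Q\cup V$ gives $\#_2(S^1\times S^2)$, then after slides over $Q$ the knot $V$ is such a lift.
\end{thm}

For odd $q>0$, denote the lift by $C_{p/q}$. The three choices are permuted by $h^2$, so they are isotopic in $M$. Hence the link $Q\cup C_{p/q}$ is well defined up to slides over $Q$.

The number $\frac pq$ depends on how $(S^3,Q)$ is identified with the model. The following ambiguity is therefore part of the classification (compare \cite[Section 4]{Sch} and \cite[Section 4]{MZ2}).

\begin{lemma}\label{lemma:sym}
If $\frac{p'}{q}\equiv\pm\frac pq \pmod 1$, then an isotopy of $S^3$ returning $Q$ to itself carries $C_{p/q}$ to $C_{p'/q}$, up to slides over $Q$.
\end{lemma}

\begin{proof}
Choose a smooth function $\psi:[0,1]\to[0,1]$ that is $0$ on $[0,\frac23]$ and $1$ near $1$. The formulas
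$$(u,v,t)\mapsto(u+\psi(v),v,t)\qquad\text{and}\qquad(u,v,t)\mapsto(-u,v,-t)$$
respect the identifications and define orientation-preserving diffeomorphisms of $M$. Both preserve $\mu$ and $T$, so they induce orientation-preserving diffeomorphisms of $S^3$ that preserve $Q$. These are isotopic to the identity of $S^3$.

Both maps also preserve the fiber $t=0$. On $P$ they induce, up to isotopy, the linear maps $(u,v)\mapsto(u+v,v)$ and $(u,v)\mapsto(-u,v)$. So they change the slope $\frac pq$ to $\frac pq+1$ and to $-\frac pq$ respectively.
\end{proof}

\section{An invariant of slides over $Q$}\label{sect:type}

Let $\Pi=\Z_2*\Z_3=\langle a,b\;|\;a^2,\ b^3\rangle$. We use the standard facts about free products \cite[Section IV.1]{LySc}. The center of $\Pi$ is trivial, and each element of finite order is conjugate into a factor. Each element of infinite order is conjugate to a word
$$b^{e_0}a\,b^{e_1}a\cdots b^{e_{m-1}}a,\qquad m\geq1,\quad e_i=\pm1,$$
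which is unique up to cyclic permutation. Say that such an element has {\em type} $(m,d)$, where $d$ is the number of $i\in\Z/m\Z$ with $e_i\neq e_{i+1}$.

\begin{lemma}\label{lemma:type}
Type is preserved by inversion and by every automorphism of $\Pi$.
\end{lemma}

\begin{proof}
Conjugation, inversion, and the automorphism $\beta$ that fixes $a$ and inverts $b$ clearly preserve type. We recall why $\beta$ and the conjugations generate $\mathrm{Aut}(\Pi)$. Modulo these, an automorphism has the form $a\mapsto a$, $b\mapsto wbw^{-1}$. A final $b^{\pm1}$ can be deleted from $w$, and an initial $a$ can be removed by conjugating. If now $w\neq1$, it begins with $b^{\pm1}$ and ends with $a$. Then alternating products of $a$ and $wb^{\pm1}w^{-1}$ are reduced as written, and none equals $b$. This contradicts surjectivity, so $w=1$.
\end{proof}

For a knot $V\subset S^3-Q$, put
$$G(V)=\pi_1(M)/\ncl{V}.$$
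Suppose that the quotient of $G(V)$ by its center is isomorphic to $\Pi$, and that $\mu$ has infinite order in this quotient. Define the {\em type of $V$} to be the type of $\mu$ there. By Lemma \ref{lemma:type}, it does not depend on the isomorphism, the base point, or the orientation of $\mu$. A slide over $Q$ does not change the free homotopy class of $V$ in $M$, so it does not change the type.

\section{The word that a slope determines}\label{sect:word}

\begin{prop}\label{prop:word}
Let $q>0$ be odd and prime to $p$. Let $r$ be the unique even integer with $|r|<q$ and $pr\equiv1\pmod q$. Then $C_{p/q}$ has type $(q,|r|)$.
\end{prop}

\begin{proof}
Put $\ell(u,v)=qu-pv$. Since $q$ is prime to $2p$, the translations $(i,2j)$ change $\ell$ by all integers. So the lines $\ell\in\Z$ all have the same image in $\Orb$. This image is an embedded arc $B$, the projection of the segment from $(0,0)$ to $(p,q)$, and it joins the two cone points of order $3$. Translating by $(\frac12,0)$, we see that the lines $\ell\in\frac12+\Z$ project to a disjoint arc $A$, joining the two cone points of order $2$.

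The line $\ell=\frac14$ projects to a circle $c\subset\Orb$ that separates $A$ from $B$. In both of the groups defining $P$ and $\Orb$, the stabilizer of this line is generated by the translation $(2p,2q)$. Hence we may take $C_{p/q}$ to project homeomorphically to $c$.

\medskip
{\em The group.} A regular Seifert fiber $\phi$ is central in $\pi_1(M)$, and $\pi_1(M)/\langle\phi\rangle=\pi_1^{orb}(\Orb)$. The circle $c$ cuts $\Orb$ into a disk around $A$ and a disk around $B$. Killing $c$ makes the loops around the two ends of $A$ inverse to each other, and does the same for $B$. So by van Kampen's theorem
$$G(C_{p/q})/\langle\phi\rangle=\pi_1^{orb}(\Orb)/\ncl{c}=\langle a\;|\;a^2\rangle*\langle b\;|\;b^3\rangle=\Pi.$$
A loop in $\Orb$ is read by recording $a$ at each crossing with $A$, and $b^{\pm1}$, according to the sign, at each crossing with $B$. Since $\Pi$ has trivial center, $\langle\phi\rangle$ is the whole center of $G(C_{p/q})$.

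\medskip
{\em The word.} The curve $\mu$ projects to the loop in $\Orb$ given by a horizontal segment of length one at height $v=\frac12$. Take the segment along which $\ell$ increases from $-\frac14$ to $q-\frac14$. It crosses the lines $\ell=0,\frac12,1,\dots,q-\frac12$ in turn, so
$$\mu=b^{e_0}a\,b^{e_1}a\cdots b^{e_{q-1}}a,$$
where $e_i$ is the sign of the crossing with $\ell=i$.

To find the signs, orient $B$ away from the image of $(0,0)$. The lifts of $B$ are the segments joining a point of $\Z^2$ to its translate by $(p,q)$, each directed from its endpoint of even height to its endpoint of odd height. The lift on $\ell=i$ that crosses height $\frac12$ has lower endpoint $(j,-k_i)$ for some integers $j$ and $0\leq k_i<q$. It points upward exactly when $k_i$ is even. Also $qj+pk_i=i$. So, with a suitable sign convention,
$$e_i=(-1)^{k_i},\qquad\text{where } 0\leq k_i<q \text{ and } k_i\equiv ri\pmod q.$$

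\medskip
{\em The count.} Read the indices $i$ modulo $q$. If $k_i+r$ lies in $\{0,\dots,q-1\}$, then $k_{i+1}=k_i+r$, and the sign is unchanged because $r$ is even. Otherwise $k_{i+1}=k_i+r\pm q$, and the sign changes because $q$ is odd. As $k_i$ takes each value in $\{0,\dots,q-1\}$ once, the second case occurs exactly $|r|$ times.
\end{proof}

For example, the slope $\frac25$ has $r=-2$. The $k_i$ are $0,3,1,4,2$, the signs are $+,-,-,+,+$, and the type is $(5,2)$.

\section{The slope of $V_n$}\label{sect:slope}

\begin{thm}[Scharlemann]\label{thm:class}
For each $n\geq0$ the slope of $V_n$ is $\frac{n}{2n+1}$. That is, slides of $V_n$ over $Q$ and an isotopy of the link carry $Q\cup V_n$ to $Q\cup C_{n/(2n+1)}$.
\end{thm}

\begin{proof}
Let $X$ be $H_n$ with its second $2$-handle omitted. Then $\bdd X=M$, and the attaching circle of the omitted handle is the core $\mu$ of the surgery solid torus. Turned upside down, $X$ is built from $M\times I$ by attaching a $2$-handle along $V_n$, followed by handles of index $3$ and $4$. Therefore
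$$G(V_n)=\pi_1(X)=\langle x,y\;|\;xyx=yxy\rangle,\qquad \mu=x^{n+1}y^{-n},$$
the second equation holding up to conjugation and inversion.

In the generators $a=xyx$ and $b=xy$ this group is $\langle a,b\;|\;a^2=b^3\rangle$, and its quotient by its center is $\Pi$. There $x=b^{-1}a$ and $y^{-1}=ba$, so
$$\mu=(b^{-1}a)^{n+1}(ba)^n.$$
Thus $V_n$ has type $(2n+1,2)$ if $n\geq1$, and type $(1,0)$ if $n=0$.

By Theorem \ref{thm:GST}, $V_n$ slides over $Q$ to some $C_{p/q}$, which has the same type. Proposition \ref{prop:word} gives $q=2n+1$. If $n\geq1$ it also gives $r=\pm2$, so
$$2p\equiv\pm1\equiv\mp2n\pmod{2n+1}.$$
Hence $p\equiv\mp n\pmod{2n+1}$, which holds trivially for $n=0$ as well. Lemma \ref{lemma:sym} now moves $C_{p/q}$ to $C_{n/(2n+1)}$.
\end{proof}

\noindent{\bf Remark:} The type $(q,|r|)$ determines $\pm p$ modulo $q$. So Lemma \ref{lemma:sym} accounts for all the ambiguity in the slope, and type is a complete invariant of the links in Theorem \ref{thm:GST}, up to slides over $Q$ and isotopies returning $Q$ to itself. This parallels the classification of fibered disks for $Q$ in \cite{MZ2}, where the slope written $\frac pq$ here is written $\frac{2p}{q}$.

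\bigskip

\noindent{\bf Remark:} Proposition \ref{prop:word} also confirms which $2$-handle of $H_n$ has $Q$ as its belt circle. With the handles exchanged, $G(V_n)$ would be $\langle x,y\;|\;x^{n+1}=y^n\rangle$. The quotient of this group by its center is trivial for $n\leq1$ and is $\Z_n*\Z_{n+1}$ for $n\geq 2$, so it is $\Pi$ only for $n=2$. In that one case both components of the link are square knots, and we have followed \cite{GST} in labeling them as for the other values of $n$.

\end{document}
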